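\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dY}{\partial_Y}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tp}{\tilde p}
\newcommand{\myskip}{\medskip\noindent}

\begin{document}

\title[A Gaussian test function for Prandtl layers]{A Gaussian test function for the Prandtl boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short, self-contained proofs of two theorems of Guo and Nguyen: the nonlinear Prandtl equation is not weakly well-posed in Sobolev spaces, and the boundary layer expansion around a shear flow is not valid in these spaces. Around a parabolic shear flow, the adjoint of the linearized Prandtl system has an exact solution that is a single complex Gaussian. Both theorems follow by cutting it off and using it as a test function. No unstable mode is constructed, and no linear ill-posedness result is invoked.
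\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A fluid of small viscosity $\nu$ that sticks to a wall changes its velocity abruptly across a thin layer. We consider this situation in $\Omega=\TT\times\RR_+$, with $\TT=\RR/2\pi\ZZ$, for the Navier--Stokes equations
\begin{equation}\label{NS}
\begin{gathered}
(\dt+u^\nu\dx+v^\nu\dy-\nu\Delta)\begin{pmatrix}u^\nu\\ v^\nu\end{pmatrix}+\nabla p^\nu=0,\\
\dx u^\nu+\dy v^\nu=0,\qquad (u^\nu,v^\nu)|_{y=0}=0.
\end{gathered}
\end{equation}
Prandtl's theory describes the layer in the variable $Y=y/\sqrt\nu$. As in \cite{GN}, we take the outer Euler flow to have a constant trace $U\in\RR$ on the wall. The Prandtl equation is then
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\dt u+u\dx u+v\dY u-\dY^2u=0,\qquad v=-\int_0^Y\dx u\,dY',\\
&u|_{Y=0}=0,\qquad \lim_{Y\to\infty}u=U,\qquad u|_{t=0}=u_0.
\end{aligned}
\right.
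\end{equation}
The theory raises two questions:
\begin{itemize}
\item Is the Cauchy problem \eqref{prandtl} well-posed?
\item Do its solutions describe those of \eqref{NS} as $\nu\to0$?
\end{itemize}

\myskip
For analytic data, both answers are positive by the work of Sammartino and Caflisch \cite{SC}. The first answer is also positive for data monotone in $Y$, by Oleinik \cite{OS}, and for data of Gevrey class $2$ in $x$, by Dietert and G\'erard-Varet \cite{DG}. On the other hand, G\'erard-Varet and Dormy \cite{GD} proved that the linearization around a shear flow with a non-degenerate critical point is ill-posed in Sobolev spaces. From this result Guo and Nguyen \cite{GN} deduced negative answers to both questions. Our purpose is to prove their two theorems directly.

\myskip
A shear flow is a solution $u_s(t,Y)$ of \eqref{prandtl} independent of $x$, that is, a solution of
\begin{equation}\label{heat}
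\dt u_s=\dY^2u_s,\qquad u_s|_{Y=0}=0,\qquad u_s|_{t=0}=U_s,
\end{equation}
tending to $U$ at infinity. We write $H^m$ for the usual Sobolev space on $\Omega$ or $\RR_+$, and put
$$\|f\|_{m,\alpha}:=\|e^{\alpha Y}f\|_{H^m}.$$
The two definitions below are those of \cite{GN}.

\begin{definition}[Weak well-posedness]\label{def-wp}
Problem \eqref{prandtl} is called {\bf locally weak well-posed} if one can find $\alpha>0$, an integer $m\ge1$ and positive continuous functions $T(\cdot,\cdot)$, $C(\cdot,\cdot)$ with the following property. Whenever $r_j:=\|u_0^j-U\|_{m,\alpha}<\infty$ for $j=1,2$, each datum $u_0^j$ generates exactly one distributional solution $u_j\in U+L^\infty(0,T;H^1)$, where $T=T(r_1,r_2)$, and
\begin{equation}\label{lip}
\|u_1-u_2\|_{L^\infty(0,T;H^1)}\le C(r_1,r_2)\,\|u_0^1-u_0^2\|_{m,\alpha}.
\end{equation}
\end{definition}

\begin{theorem}[No Lipschitz flow, {\cite[Theorem 1.2]{GN}}]\label{theo-ill}
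For every constant $U$, problem \eqref{prandtl} fails to be locally weak well-posed.
\end{theorem}

The second theorem concerns \eqref{NS}. Given a smooth Euler flow $(u^0(y),0)$ with $u^0(0)=U$, and $\gamma>0$, set $\e=\sqrt\nu$ and consider the expansion
\begin{equation}\label{expansion}
\begin{aligned}
u^\nu&=u^0(y)-U+u_s(t,Y)+\e^\gamma\,\tu^\nu(t,x,Y),\\
v^\nu&=\e^{\gamma+1}\,\tv^\nu(t,x,Y),\qquad p^\nu=\e^\gamma\,\tp^\nu(t,x,Y).
\end{aligned}
\end{equation}

\begin{definition}[Validity of the expansion]\label{def-exp}
The expansion \eqref{expansion} is called {\bf valid with exponent $\gamma$} if one can find $\alpha>0$, integers $m'\ge m\ge1$ and positive continuous functions $T_\gamma(\cdot,\cdot)$, $C_\gamma(\cdot,\cdot)$, independent of $\nu$, with the following property. Whenever $r_1:=\|U_s-U\|_{m',\alpha}$ and $r_2:=\|(\tu_0,\tv_0)\|_{m,\alpha}$ are finite and $\nu$ is small, \eqref{NS} has a solution of the form \eqref{expansion} up to time $T=T_\gamma(r_1,r_2)$, with $(\tu^\nu,\tv^\nu)|_{t=0}=(\tu_0,\tv_0)$, $\tp^\nu\in L^\infty(0,T;L^2)$ and
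$$\|(\tu^\nu,\tv^\nu)\|_{L^\infty(0,T;H^1)}\le C_\gamma(r_1,r_2).$$
\end{definition}

\begin{theorem}[No expansion, {\cite[Theorem 1.4]{GN}}]\label{theo-exp}
There is no $\gamma>0$ for which the expansion \eqref{expansion} is valid.
\end{theorem}

Both theorems are proved around one fixed shear flow, using smooth perturbations supported away from the wall. The argument also gives a little more. Estimate \eqref{lip} cannot be replaced by a H\"older estimate of exponent greater than $1/2$. Moreover, Theorem \ref{theo-exp} remains true with $L^2$ in place of $H^1$, a case not reached in \cite{GN}.

\myskip
Let us compare with the known proofs. The instability, of rate $\sqrt k$ at tangential frequency $k$, was found formally by Cowley, Hocking and Tutty \cite{CHT} and established in \cite{GD}. There one solves a third-order eigenvalue problem near the critical point. The resulting mode is not localized, so it is joined to an outer solution and corrected to high order. Duhamel's formula then shows that the linear solution operator is unbounded. The passage to the nonlinear problem in \cite{GN} follows Guo and Tice \cite{GT}, and G\'erard-Varet and Nguyen \cite{GVN}, who treated steady shear flows maintained by a source. It uses time translates of the shear flow, a weak limit, and a uniqueness theorem for the linearized equation.

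The closest recent work is that of De Anna and Kortum. In \cite{DK1} they solve the eigenvalue problem explicitly, reducing it to a harmonic oscillator by a change of unknown related to that of \cite{DG}. In \cite{DK2} they prove linear ill-posedness in Gevrey class $4$ at a fixed initial time. For this they glue their explicit inner profile to an outer solution and control the error by an upper bound on the linear solution operator.

We work with the adjoint system instead. Its relevant solution is a pure Gaussian, so a cutoff suffices to localize it. It can then be inserted into the nonlinear equations themselves, and none of the steps above is needed. Several ingredients are borrowed. Profiles that are exactly parabolic near the critical point are used in \cite{GD,GVN,DK2}, and \cite{DK2} exploits the fact that they stay parabolic to infinite order at $t=0$. The same complex Gaussian occurs inside the eigenfunction of \cite{DK1}. Testing against concentrated approximate solutions of the adjoint is H\"ormander's method for disproving local solvability \cite{Hor}. What appears to be new is Lemma \ref{lem-E} and its use as a substitute for the unstable mode.

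\myskip
We do not treat arbitrary non-degenerate critical points, which the two theorems do not require. Nor do we revisit the well-posedness result of \cite{GN} for monotone data. Grenier's counterexample to the expansion \cite{Gre} rests on a different mechanism, the inviscid Rayleigh instability.

\section{Linear ill-posedness by duality}\label{sec-lin}

Fix once and for all a smooth profile $U_s$ such that
\begin{equation}\label{profile}
U_s=0\ \text{ near }Y=0,\qquad U_s=(Y-2)^2\ \text{ on }[1,3],\qquad U_s=U\ \text{ on }[4,\infty).
\end{equation}
The solution $u_s$ of \eqref{heat} is the convolution of the heat kernel with the odd extension of $U_s$. It is smooth up to $t=0$, it is bounded together with its derivatives, and $u_s-U\in L^\infty(0,T;H^1)$ for every $T$.

Let $T>0$. By a test function we mean a complex-valued $\phi\in C_c^\infty([0,T)\times\TT\times(0,\infty))$. Double integrals are taken over $(0,T)\times\Omega$. A distributional solution of
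\begin{equation}\label{lin}
\dt w+u_s\dx w+v\dY u_s-\dY^2w=f,\qquad w|_{t=0}=w_0,
\end{equation}
satisfies, for every test function,
\begin{equation}\label{weak}
\int_\Omega w_0\,\phi(0)=B(w,v;\phi)-\iint f\phi,
\end{equation}
where
$$B(w,v;\phi):=\iint v\,\dY u_s\,\phi-w\,(\dt\phi+u_s\dx\phi+\dY^2\phi).$$
We shall choose $\phi$ so that $B$ almost vanishes on divergence-free fields. For an integer $n\ge1$, put
$$z=Y-2,\qquad \bar u=z^2+2t,\qquad \lambda=(1+i)n,$$
and
\begin{equation}\label{def-E}
E=\exp\Big(-\lambda^2(x-t^2)-\lambda\big(t+\tfrac12z^2\big)\Big).
\end{equation}
Since $\lambda^2=2in^2$, the function $E$ is $2\pi$-periodic in $x$, and
$$|E|=e^{-n\rho},\qquad \rho:=t+\tfrac12z^2.$$

\begin{lemma}\label{lem-E}
We have
$$\dt E+\bar u\,\dx E+\dY^2E=\frac2\lambda\,\dx E,\qquad \dY\bar u\;E=-\frac2\lambda\,\dY E.$$
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
\dt E&=(2\lambda^2t-\lambda)E, & \dx E&=-\lambda^2E,\\
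\dY E&=-\lambda zE, & \dY^2E&=(\lambda^2z^2-\lambda)E.
\end{align*}
Both sides of the first identity equal $-2\lambda E$, and both sides of the second equal $2zE$.
\end{proof}

Thus $E$ solves the adjoint of the system linearized around $\bar u$, with $2E/\lambda$ as the multiplier of the divergence constraint. Formally, $\int wE$ is conserved although $E$ decays like $e^{-nt}$, and this forces $w$ to grow.

To localize, choose $\chi(t,Y)\in C_c^\infty([0,T)\times(1,3))$, independent of $n$, with $0\le\chi\le1$ and $\chi=1$ near $(t,Y)=(0,2)$. Set
$$\varphi_n=\chi E,\qquad g_n=\operatorname{Re}\varphi_n(0),\qquad Q=(0,T)\times\TT\times(1,3).$$
Below, the positive constants $c,C,C_N$ may depend on $U_s,T,\chi,m,\alpha$, but never on $n$ or $\nu$.

\begin{proposition}\label{prop-key}
If $w,v\in L^2(Q)$ and $\dx w+\dY v=0$ in $Q$, then for every $N$,
\begin{equation}\label{key}
|B(w,v;\varphi_n)|\le C_N\,n^{-N}\,\|(w,v)\|_{L^2(Q)}.
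\end{equation}
Moreover, for all $m\ge0$ and $\alpha>0$,
\begin{equation}\label{data}
\Big|\int_\Omega g_n\,\varphi_n(0)\Big|\ge\frac cn,\qquad \|g_n\|_{m,\alpha}\le Cn^{2m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=u_s-\bar u$. The divergence condition gives $\iint w\,\dx\varphi_n+v\,\dY\varphi_n=0$. Adding $2/\lambda$ times this identity to $B$ and using Lemma \ref{lem-E}, we find
$$B(w,v;\varphi_n)=\iint vR_2-wR_1,$$
where
\begin{align*}
R_1&=\Big(\dt+u_s\dx+\dY^2-\frac2\lambda\dx\Big)\varphi_n
=\big(\dt\chi+\dY^2\chi-2\lambda z\,\dY\chi-\lambda^2\chi h\big)E,\\
R_2&=\Big(\dY u_s+\frac2\lambda\dY\Big)\varphi_n
=\Big(\chi\,\dY h+\frac2\lambda\,\dY\chi\Big)E.
\end{align*}
The function $h$ is a smooth solution of the heat equation, and $h(0,\cdot)=0$ on $[1,3]$. Hence $\dt^jh(0,\cdot)=\dY^{2j}h(0,\cdot)=0$ on $[1,3]$ for all $j$, and the same holds for $\dY h$. By Taylor's formula in $t$,
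$$|h|+|\dY h|\le C_Nt^N\le C_N\rho^N\qquad\text{in }Q.$$
The derivatives of $\chi$ vanish for small $\rho$, so they too are bounded by $C_N\rho^N$. Therefore
$$|R_1|+|R_2|\le C_N\,n^2\rho^Ne^{-n\rho}\le C_N\,N!\,n^{2-N}.$$
Since $Q$ has finite measure and $N$ is arbitrary, \eqref{key} follows.

Next, $g_n=\chi(0,Y)\,e^{-nz^2/2}\cos(2n^2x+nz^2/2)$. Choose $r\in(0,1)$ so that $\chi(0,Y)=1$ for $|z|\le r$. Keeping only the interval $|z|\le r/n$, we get
$$\operatorname{Re}\int_\Omega g_n\varphi_n(0)=\int_\Omega g_n^2=\pi\int_1^3\chi(0,Y)^2e^{-nz^2}\,dY\ge\frac cn.$$
Finally, $g_n$ is supported in $1<Y<3$, and its derivatives of order $j$ are $O(n^{2j})$. This proves \eqref{data}.
\end{proof}

Linear ill-posedness is an immediate consequence. By \eqref{weak}, any divergence-free solution of \eqref{lin} with $f=0$ and $w_0=g_n$ satisfies $\|(w,v)\|_{L^2(Q)}\ge c\,C_N^{-1}n^{N-1}$ for every $N$, whereas the Sobolev norms of $g_n$ grow only polynomially.

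\begin{remark}
The particular parabola in \eqref{profile} plays no role. If $U_s=\mu+\kappa(Y-a)^2$ near some $a>0$, with $\kappa\ne0$, take $z=Y-a$, $\bar u=\mu+\kappa(z^2+2t)$, $\lambda=(1+i)n|\kappa|^{1/2}$ and
$$E=\exp\Big(-\frac{\lambda^2}\kappa(x-\mu t-\kappa t^2)-\lambda\big(t+\tfrac12z^2\big)\Big).$$
Lemma \ref{lem-E} then holds with $2\kappa/\lambda$ in place of $2/\lambda$. In the other proofs only constants and supports change.
\end{remark}

\section{No boundary layer expansions}\label{sec-exp}

We prove Theorem \ref{theo-exp}. The only additional work is to remove the pressure, which we do by completing $\varphi_n$ to a divergence-free test field.

Suppose that the expansion is valid for some $\gamma>0$, and take $U_s$ as in \eqref{profile}. By continuity of $T_\gamma$ and $C_\gamma$, there are $T,K>0$ such that all data with $\|(\tu_0,\tv_0)\|_{m,\alpha}\le1$ give remainders satisfying
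\begin{equation}\label{L2bound}
\|(\tu^\nu,\tv^\nu)\|_{L^2((0,T)\times\Omega)}\le K
\end{equation}
for small $\nu$. Construct $\varphi_n$ and $g_n$ for this $T$, extend $g_n$ by zero, and set
$$\tu_0=n^{-2m-3}\big(g_n(x,Y)-g_n(x,Y-2)\big),\qquad \tv_0=-\int_0^Y\dx\tu_0\,dY'.$$
This field is smooth and divergence-free. Since $\tu_0$ has zero integral in $Y$, both components are supported in $1<Y<5$. By \eqref{data}, $\|(\tu_0,\tv_0)\|_{m,\alpha}\le C/n$, so \eqref{L2bound} applies for large $n$. Fix such an $n$.

\myskip
We omit the superscript $\nu$ and write $b(Y)=u^0(\e Y)-U$. Inserting \eqref{expansion} into \eqref{NS} gives $\dx\tu+\dY\tv=0$ and
\begin{equation}\label{remainder}
\begin{aligned}
\dt\tu+u_s\dx\tu+\tv\,\dY u_s-\dY^2\tu+\dx\tp&=\e^{-\gamma}b''+F,\\
\dY\tp&=-\e^2G,
\end{aligned}
\end{equation}
where
\begin{align*}
F&=-b\,\dx\tu-b'\tv-\e^\gamma\big(\dx(\tu^2)+\dY(\tu\tv)\big)+\e^2\dx^2\tu,\\
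G&=\dt\tv+(u_s+b)\dx\tv+\e^\gamma\big(\dx(\tu\tv)+\dY(\tv^2)\big)-\dY^2\tv-\e^2\dx^2\tv.
\end{align*}
Choose $\sigma\in C_c^\infty((1,2))$ with $\int\sigma=1$. For $R\ge5$, define
$$\theta_R=\frac1R\,\sigma\Big(\frac YR\Big)\int_0^\infty\varphi_n\,dY',\qquad \Phi=\varphi_n-\theta_R,\qquad \Psi=-\int_0^Y\dx\Phi\,dY'.$$
Because $\Phi$ has zero integral in $Y$, both $\Phi$ and $\Psi$ are test functions. We test the first equation of \eqref{remainder} with $\Phi$, the second with $\Psi$, and add.

The pressure disappears, since $\dx\Phi+\dY\Psi=0$. So does $b''$, since $\Phi$ has zero mean in $x$. In the terms coming from $F$ and $\e^2G$, we move all derivatives of the unknowns onto $\Phi$ and $\Psi$. This leaves the initial term $\e^2\int\tv_0\Psi(0)$ and integrals of expressions that are linear or quadratic in $(\tu,\tv)$. Their coefficients have fixed compact support and tend to zero uniformly with $\e$, because $\gamma>0$ and $b,b'\to0$ locally uniformly. By \eqref{L2bound}, all these terms tend to zero. Thus, for fixed $n$ and $R$,
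\begin{equation}\label{tested}
\int_\Omega\tu_0\,\Phi(0)=B(\tu,\tv;\varphi_n)-B(\tu,\tv;\theta_R)+o(1)\qquad\text{as }\nu\to0.
\end{equation}

\myskip
The function $\theta_R$ vanishes on the support of $\tu_0$, and $g_n(x,Y-2)$ vanishes on that of $\varphi_n(0)$. The left side of \eqref{tested} is therefore $n^{-2m-3}\int g_n\varphi_n(0)$. On the right, $\theta_R$ and its derivatives up to order two have $L^2$ norm at most $M_nR^{-1/2}$, with $M_n$ independent of $R$ and $\nu$. Since $u_s$ and $\dY u_s$ are bounded, Proposition \ref{prop-key} and \eqref{L2bound} give
$$c\,n^{-2m-4}\le C_NK\,n^{-N}+CKM_nR^{-1/2}+o(1).$$
Let $\nu\to0$ and then $R\to\infty$. With $N=2m+5$, what remains is false for large $n$. This proves Theorem \ref{theo-exp}. \qed

\begin{remark}
Only the $L^2$ bound \eqref{L2bound} was used. Even there, $\tv^\nu$ may be replaced by $\tv^\nu/(1+Y)$. Indeed, the only estimate that is not local in $Y$ is that of $B(\tu,\tv;\theta_R)$, where $\tv$ is multiplied by $\dY u_s$, and $(1+Y)\dY u_s$ is bounded for $t\le T$. So the failure is not caused by requiring $\tv^\nu$ to decay at infinity.
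\end{remark}

\section{Nonlinear ill-posedness}\label{sec-ill}

We prove Theorem \ref{theo-ill}. Suppose that \eqref{prandtl} is locally weak well-posed, with parameters $m$ and $\alpha$. By uniqueness, the solution with datum $U_s$ is $u_s$. By continuity of $T(\cdot,\cdot)$ and $C(\cdot,\cdot)$, there are $T,K>0$ such that, whenever $\|w_0\|_{m,\alpha}\le1$, the solution $u=u_s+w$ with datum $U_s+w_0$ exists on $(0,T)$ and satisfies
\begin{equation}\label{A}
A:=\|w\|_{L^\infty(0,T;H^1)}\le K\|w_0\|_{m,\alpha}.
\end{equation}
The perturbation $w$ solves \eqref{lin} with
$$v=-\int_0^Y\dx w\,dY',\qquad f=-w\,\dx w-v\,\dY w.$$
The Cauchy--Schwarz inequality gives $\|v(t)\|_{L^2(\TT\times(1,3))}\le2\|\dx w(t)\|_{L^2}$, and hence
$$\|(w,v)\|_{L^2(Q)}\le CA,\qquad \|f\|_{L^1(Q)}\le CA^2.$$

Construct $\varphi_n$ and $g_n$ for this $T$, and take $w_0=\delta g_n$. Use \eqref{weak} with $\phi=\varphi_n$. Since $|\varphi_n|\le1$, Proposition \ref{prop-key} yields
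\begin{equation}\label{final}
\frac{c\,\delta}n\le C_N\,n^{-N}A+CA^2.
\end{equation}
Now choose $\delta=n^{-4m-2}$ and $N=2m+2$. By \eqref{data}, $\|w_0\|_{m,\alpha}\le Cn^{-2m-2}$, which is at most $1$ for large $n$. Then \eqref{A} gives $A\le CKn^{-2m-2}$, and \eqref{final} becomes
$$c\,n^{-4m-3}\le C(K+K^2)\,n^{-4m-4}.$$
This is false for large $n$, and Theorem \ref{theo-ill} is proved. \qed

\begin{remark}
Suppose that \eqref{A} is weakened to $A\le K\|w_0\|_{m,\alpha}^\beta$ with $\beta>1/2$. Choose an integer $p$ so large that $2\beta(p-2m)>p+1$, and take $\delta=n^{-p}$ and $N=p+2$. The left side of \eqref{final} is then $cn^{-p-1}$ and the right side is $o(n^{-p-1})$. So this H\"older estimate fails as well.
\end{remark}

\end{document}
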